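\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title[Parabolic equations with $p,q$-growth]{Local boundedness of solutions to parabolic equations under sharp $p,q$-growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weak solutions to parabolic equations with $p,q$-growth in $n$ space dimensions are shown to be locally bounded if $q\le p\frac{n+1}{n-1}$, provided that the function governing the growth of the operator is independent of time. The range known so far was $q\le p\frac{n+2}{n}$. The new range is optimal for $p\ge\frac{2n}{n+2}$, even among gradient flows of autonomous functionals. For integrands that depend on time, unbounded solutions are exhibited as soon as $q>p\frac{n+2}{n}$.
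\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the local boundedness of weak solutions to equations of the form
\begin{equation}\label{eq}
\partial_t u=\dv a(x,t,u,\nabla u)\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $a$ is a Carath\'eodory vector field. The main instance is the gradient flow
\begin{equation}\label{flow}
\partial_t u=\dv D_\xi f(x,\nabla u)
\end{equation}
of a convex integrand which lies between multiples of $|\xi|^p$ and of $1+|\xi|^q$, with $1<p\le q$.

The case $p=q$ is classical \cite{LSU,DiB}. Weak solutions are locally bounded if $p>\frac{2n}{n+2}$, and for smaller $p$ they are so under an extra integrability assumption.

When $p<q$, the stationary problem is well understood. Examples in \cite{Gia,Ma,Ho} show that minimizers may be unbounded if $\frac1p-\frac1q>\frac1{n-1}$. Hirsch and Sch\"affner \cite{HiSch} proved that they are locally bounded otherwise, and Cianchi and Sch\"affner \cite{CiSch} found the corresponding result for Orlicz growths. The number $n-1$ enters through a cut-off function adapted to the solution, whose gradient is carried by spheres of small energy. The Sobolev inequality is then needed only on these spheres. This device was developed in \cite{BeSch1}, and an early form of it occurs in \cite{FrRu}.

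The parabolic theory under $p,q$-growth is less complete. Existence and gradient bounds are treated in \cite{BDM1,BDM2,DeF}. Singer \cite{Si} proved the local boundedness of variational solutions to \eqref{flow} under the condition
\begin{equation}\label{old}
q\le p\,\frac{n+2}{n},
\end{equation}
which comes from the parabolic Sobolev inequality in dimension $n$. Anisotropic equations are considered in \cite{YuLi,Si}. The recent papers \cite{GPS} and \cite{KiOh} concern degenerate coefficients and double phase equations. To our knowledge, \eqref{old} has remained the widest range for general $p,q$-growth, and the optimal range has not been determined.

There is a specific obstacle to using spheres in this setting. The parabolic energy contains the term $\sup_t\int u^2\,dx$, which gives no bound, uniform in time, on any fixed sphere. For linear equations, spheres have been used in \cite{BeSch2,Zh} with coefficients that are independent of time or belong to suitable mixed-norm spaces. Albritton and Dong \cite{AlDo} discuss the hope that half a derivative in time might replace the supremum. They show by counterexamples that this fails for time-dependent drifts.

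We prove that one dimension can be gained in the nonlinear problem whenever the \emph{growth} of the operator is independent of time. Condition \eqref{old} is then replaced by $q\le p\frac{n+1}{n-1}$, with equality allowed. Two families of unbounded solutions complete the picture. The first shows that the new range cannot be enlarged. The second shows that \eqref{old} cannot be relaxed at all if the integrand is allowed to depend on time.

\section{Main results}

The growth of $a$ is described by a Carath\'eodory function $M:\Omega\times\R^n\to[0,\infty)$ such that $M(x,\cdot)$ is convex, even, and vanishes at $0$. Its Young conjugate is
$\widetilde M(x,\zeta)=\sup_\xi\,(\xi\cdot\zeta-M(x,\xi))$.
We assume that, for some $L\ge1$ and $1<p\le q$,
\begin{equation}\label{growth}
L^{-1}|\xi|^p-L\le M(x,\xi)\le L(|\xi|^q+1)
\end{equation}
and
\begin{equation}\label{struct}
L^{-1}\Big(M(x,\xi)+\widetilde M\big(x,a(x,t,s,\xi)\big)\Big)\le a(x,t,s,\xi)\cdot\xi+L
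\end{equation}
for a.e.\ $(x,t)\in\Omega_T$ and all $s\in\R$, $\xi\in\R^n$. Condition \eqref{struct} is the usual structure condition of the Musielak--Orlicz theory \cite{CGSW}. No monotonicity of $a$, no doubling property of $M$, and no continuity in $x$ or $t$ are required.

A function $\varphi\in W^{1,1}(\Omega_T)$ with compact support will be called \emph{admissible} if $\varphi$ and $\partial_t\varphi$ are bounded and $M(x,\lambda\nabla\varphi)\in L^1(\Omega_T)$ for some $\lambda>0$. Let
$u\in L^2_\loc(\Omega_T)\cap L^p_\loc(0,T;W^{1,p}_\loc(\Omega))$, and set $V=a(x,t,u,\nabla u)$.
We say that $u$ is a \emph{weak solution} to \eqref{eq} if $V\cdot\nabla u\in L^1_\loc(\Omega_T)$ and
\begin{equation}\label{weak}
\iint_{\Omega_T}\big(-u\,\partial_t\varphi+V\cdot\nabla\varphi\big)\,dx\,dt=0
\end{equation}
for every admissible $\varphi$. The integral converges by \eqref{struct} and Young's inequality. As in the stationary theory, test functions of finite energy are allowed. If $M$ is independent of $x$, mollification and Jensen's inequality show that it suffices to require \eqref{weak} for $\varphi\in C_c^\infty(\Omega_T)$. Neither $u\in L^q_\loc$ nor $\partial_tu\in L^2_\loc$ is assumed.

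\begin{theorem}\label{T1}
Assume that \eqref{growth} and \eqref{struct} hold, with
\begin{equation}\label{new}
1<p\le q\le p\,\frac{n+1}{n-1}.
\end{equation}
Let $u$ be a weak solution to \eqref{eq}. If $p<\frac{2n}{n+2}$, assume also that $u\in L^m_\loc(\Omega_T)$ for some $m>\frac{n(2-p)}{p}$. Then $u$ is locally bounded in $\Omega_T$.
\end{theorem}

The extra assumption for small $p$ is the one imposed in the classical case $p=q$. In the range where it is not needed, condition \eqref{new} is optimal. We write $x=(x',x_n)$ and $\xi=(\xi',\xi_n)$.

\begin{theorem}\label{T2}
Let $p>1$, $p\ge\frac{2n}{n+2}$ and $q>p\frac{n+1}{n-1}$. Let
\begin{equation}\label{model}
f(\xi)=\tfrac1p|\xi'|^p+\tfrac1q|\xi_n|^q .
\end{equation}
Then, in some cylinder $\Omega_T$, the equation $\partial_tu=\dv D_\xi f(\nabla u)$ has a weak solution $u\in L^\infty(0,T;L^2(\Omega))$ which is not locally bounded.
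\end{theorem}

Here \eqref{growth} and \eqref{struct} hold with $M=f$, since $D_\xi f\cdot\xi=f+\widetilde f(D_\xi f)$. The same is true in the next statement, except that $M=f$ now depends on $t$. The definition of weak solution is unchanged.

\begin{theorem}\label{T3}
Let $p>1$, $p\ge\frac{2n}{n+2}$ and $q>p\frac{n+2}{n}$. There exist a cylinder $\Omega_T$ and a Carath\'eodory function $f(x,t,\xi)$ with the following properties. The function $f(x,t,\cdot)$ is convex, even, of class $C^1$, vanishes at $0$, and satisfies
\begin{equation}\label{ftime}
\tfrac1{2p}|\xi|^p\le f(x,t,\xi)\le L(|\xi|^q+1)
\end{equation}
for some $L$. The equation $\partial_tu=\dv D_\xi f(x,t,\nabla u)$ has a weak solution $u\in L^\infty(0,T;L^2(\Omega))$ which is not locally bounded.
\end{theorem}

The proof of Theorem \ref{T1} is a De Giorgi iteration with the cut-off functions of \cite[Lemma 5.1]{CiSch}, the spheres being replaced with the cylinders $\partial B_r\times I$. The work lies in finding cylinders on which a parabolic Sobolev inequality in dimension $n-1$ is available. Since $M$ is independent of time, the flux at one instant can be paired with the gradient at another. This controls the increments of $u$ in time, by an argument in the manner of Alt and Luckhaus \cite{AlLu}.

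Two difficulties remain. First, a bound for increments involves a supremum over the time step, and so it does not pass to cylinders either. We therefore split $u$ into dyadic layers, as in Maz'ya's truncation method \cite{Maz}. The increments of each layer are estimated by terms that live on that layer alone, and only one time scale is needed per layer. The resulting sum does pass to cylinders. Second, the estimate for the increments itself requires a good cut-off function. The two estimates are therefore coupled, and they close because the coupling is sublinear.

The solutions in Theorems \ref{T2} and \ref{T3} are built from a sequence of pulses that enter $\Omega$ from outside. The pulses of Theorem \ref{T2} fill thin tubes, like the singularities in \cite{Gia,Ma}. Those of Theorem \ref{T3} are small moving balls, an idea taken from the linear examples of \cite{AlDo}.

\begin{example}
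Let $f(x,\xi)$ be a Carath\'eodory function, convex and $C^1$ in $\xi$, such that
\[
L^{-1}|\xi|^p\le f(x,\xi)\le L(|\xi|^q+1),\qquad f(x,-\xi)\le L(f(x,\xi)+1).
\]
Set $a=D_\xi f$ and $M(x,\xi)=f(x,\xi)+f(x,-\xi)-2f(x,0)$. Since $M\ge f-2L$, we have $\widetilde M(x,a)\le a\cdot\xi-f+2L$. Moreover $f\le a\cdot\xi+L$. Hence \eqref{growth} and \eqref{struct} hold with a larger $L$, and Theorem \ref{T1} applies to \eqref{flow}.

Suppose further that $f(x,2\xi)\le L(f(x,\xi)+1)$. Let $u\in L^2_\loc(\Omega_T)$ be a parabolic minimizer, in the sense that $f(x,\nabla u)\in L^1_\loc(\Omega_T)$ and
\[
\iint\big(u\,\partial_t\varphi+f(x,\nabla u)-f(x,\nabla u+\nabla\varphi)\big)\,dx\,dt\le0
\]
for all admissible $\varphi$. Differentiation under the integral sign shows that $u$ is a weak solution, so the theorem covers these minimizers too. The bound on $q$ improves from $2p$ to $3p$ if $n=2$, and from $\frac53p$ to $2p$ if $n=3$.
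\end{example}

\begin{example}
Theorem \ref{T1} applies to the double phase field $|\xi|^{p-2}\xi+b(x)|\xi|^{q-2}\xi$, for any bounded measurable $b\ge0$. It also applies to $|\xi|^{p(x)-2}\xi$, for any measurable exponent with values in $[p,q]$. Either field may be multiplied by a measurable function of $(x,t)$ lying between two positive constants.

For anisotropic growth with exponents $p_1,\dots,p_n$ and harmonic mean $\bar p$, the threshold $\max p_i=\bar p\,\frac{n+2}n$ appears in \cite{YuLi,Si}. For the exponents $p,\dots,p,q$ it becomes $q=p\frac{n+1}{n-1}$. Theorems \ref{T1} and \ref{T2} show that this special growth is the worst one among all time-independent $p,q$-growths.
\end{example}

\section{Sobolev inequalities on cylinders}

We denote by $B_r$ the ball of radius $r$ centered at $0$, and by $q'$ the H\"older conjugate of $q$. We set
\[
p_n=p\,\frac{n+2}{n},\qquad p_{n-1}=p\,\frac{n+1}{n-1}.
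\]
For an interval $I$ and $h>0$, let
\[
I^h=\{t\in I:t-h\in I\},\qquad \Delta_hw(x,t)=w(x,t)-w(x,t-h).
\]
Up to the end of Section \ref{sec:proof}, the letter $c$ denotes constants that depend only on $n,p,L$, unless otherwise stated.

The standard parabolic embedding follows by integrating the Gagliardo--Nirenberg inequality in time; see \cite[Chapter I]{DiB}.

\begin{theoremalph}\label{TA}
If $\frac12\le r\le1$ and $v\in L^p(I;W^{1,p}(B_r))\cap L^\infty(I;L^2(B_r))$, then
\[
\iint_{B_r\times I}|v|^{p_n}\le c\,\bigg(\iint_{B_r\times I}|\nabla v|^p+|v|^p\bigg)\bigg(\operatorname*{ess\,sup}_{t\in I}\int_{B_r}v^2\,dx\bigg)^{\frac pn}.
\]
\end{theoremalph}

On the cylinder $\Sigma_r=\partial B_r\times I$ we shall use a substitute that involves one length scale and one time scale. Let $\mu_r$ be the product of $\mathcal H^{n-1}$ and $dt$ on $\Sigma_r$, and let $\nabla_S$ be the tangential gradient on $\partial B_r$.

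\begin{lemma}\label{L:cyl}
There is a constant $c_0=c_0(n)>0$ with the following property. Let $\frac12\le r\le1$, $1\le|I|\le2$, $\lambda>0$ and $\ell,h\in(0,1]$. If $w\in L^p(I;W^{1,p}(\partial B_r))$ is nonnegative and
$\mu_r(\{w>0\})\le c_0\,\ell^{n-1}h$,
then
\begin{equation}\label{cyl}
\mu_r(\{w=\lambda\})\le c\,\frac{\ell^p}{\lambda^p}\int_{\Sigma_r}|\nabla_Sw|^p\,d\mu_r+\frac{c}{\lambda^2h}\int_0^h\int_{\partial B_r\times I^\tau}|\Delta_\tau w|^2\,d\mu_r\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $C(x)\subset\partial B_r$ be the cap with center $x$ and geodesic radius $\ell$. Its measure is comparable to $\ell^{n-1}$. Integration along geodesics and the invariance of the measure under the geodesic flow give the familiar inequality
\begin{equation}\label{pseudo}
\int_{\partial B_r}\int_{C(x)}|g(x)-g(y)|^p\,d\mathcal H^{n-1}(y)\,d\mathcal H^{n-1}(x)\le c\,\ell^{n-1+p}\int_{\partial B_r}|\nabla_Sg|^p\,d\mathcal H^{n-1}
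\end{equation}
for $g\in W^{1,p}(\partial B_r)$.

Choose $c_0$ so that the set $C(x)\times(I\cap(t-h,t+h))$ has measure at least $2c_0\ell^{n-1}h$ for every $(x,t)\in\Sigma_r$. Then $w$ vanishes on a part of this set of measure at least $c_0\ell^{n-1}h$. If $w(x,t)=\lambda$ and $w(y,s)=0$, then
\[
1\le\Big(\frac{2|w(x,t)-w(y,t)|}{\lambda}\Big)^p+\Big(\frac{2|w(y,t)-w(y,s)|}{\lambda}\Big)^2 .
\]
Integrate in $(y,s)$ over the part just described, and then in $(x,t)$ over $\{w=\lambda\}$. By \eqref{pseudo},
\begin{align*}
c_0\ell^{n-1}h\,\mu_r(\{w=\lambda\})&\le c\,\frac{h\,\ell^{n-1+p}}{\lambda^p}\int_{\Sigma_r}|\nabla_Sw|^p\,d\mu_r\\
&\quad+c\,\frac{\ell^{n-1}}{\lambda^2}\int_0^h\int_{\partial B_r\times I^\tau}|\Delta_\tau w|^2\,d\mu_r\,d\tau .
\end{align*}
This is \eqref{cyl}.
\end{proof}

\section{Analytic lemmas}

In this section $u$ is a weak solution to \eqref{eq}, and \eqref{growth} and \eqref{struct} hold with $q=p_{n-1}$. We shift the time variable and suppose that the domain contains the closure of $B_2\times(-2,2)$. The function
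\[
e=1+M(x,\nabla u)+\widetilde M(x,V)
\]
is locally integrable. By \eqref{growth} and \eqref{struct},
\begin{equation}\label{e1}
|\nabla u|^p+|V|^{q'}\le c\,e,\qquad V\cdot\nabla u\ge L^{-1}e-L-1 .
\end{equation}
Since $M$ is even and independent of time, Young's inequality gives
\begin{equation}\label{e2}
|V(x,s)\cdot\nabla u(x,t)|\le e(x,s)+e(x,t)\qquad\text{for a.e.\ }x,s,t .
\end{equation}

We begin with a chain rule of the type used for renormalized solutions \cite{BlMu}.

\begin{lemma}\label{L:chain}
Let $\Theta\in C^2(\R)$ have bounded first and second derivatives. Then
\begin{equation}\label{chain}
\iint\Big(-\Theta(u)\,\partial_t\psi+\Theta'(u)\,V\cdot\nabla\psi+\Theta''(u)\,(V\cdot\nabla u)\,\psi\Big)=0
\end{equation}
for every admissible $\psi$.
\end{lemma}

\begin{proof}
Denote by a subscript $\varepsilon$ the convolution in time with a smooth, even, compactly supported probability kernel at scale $\varepsilon$. Jensen's inequality gives
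\begin{equation}\label{jensen}
M(x,\nabla u_\varepsilon)+\widetilde M(x,V_\varepsilon)\le e_\varepsilon .
\end{equation}
Consider the vector fields $F$ such that $M(x,\lambda F)$ is locally integrable for some $\lambda>0$. This class contains all bounded fields. It is stable under sums, under multiplication by bounded functions, and under averaging in time. Hence $\varphi=(\Theta'(u_\varepsilon)\psi)_\varepsilon$ is admissible for small $\varepsilon$. Using it in \eqref{weak} yields
\[
\iint\Big(-\Theta(u_\varepsilon)\,\partial_t\psi+\Theta'(u_\varepsilon)\,V_\varepsilon\cdot\nabla\psi+\Theta''(u_\varepsilon)\,(V_\varepsilon\cdot\nabla u_\varepsilon)\,\psi\Big)=0 .
\]
Along a sequence $\varepsilon\to0$, the integrand converges a.e.\ to that of \eqref{chain}. By \eqref{jensen},
\[
|V_\varepsilon\cdot\nabla u_\varepsilon|\le e_\varepsilon,\qquad \lambda|V_\varepsilon\cdot\nabla\psi|\le e_\varepsilon+M(x,\lambda\nabla\psi).
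\]
Since $e_\varepsilon\to e$ and $u_\varepsilon\to u$ in $L^1_\loc$, Vitali's theorem concludes the proof.
\end{proof}

Fix a smooth non-decreasing function $\beta$ which equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. The \emph{layers} of a function $v\ge0$ are
\[
v_j=2^j\beta(2^{-j}v),\qquad j=1,2,\dots
\]
Thus $0\le v_j\le2^j$, with $v_j=0$ where $v\le2^{j-1}$ and $v_j=2^j$ where $v\ge2^j$. Given an interval $I$ and $J\in\mathbb N$, set
\begin{equation}\label{N}
N_J(r)=\sum_{j=1}^J\ \sup_{0<h<1}\frac1h\iint_{B_r\times I^h}|\Delta_hv_j|^2 .
\end{equation}
A \emph{cut-off function for $(\rho,\sigma)$} is a Lipschitz function $\eta:\R^n\to[0,1]$ which equals $1$ in $B_\rho$ and $0$ outside $B_\sigma$.

\begin{lemma}\label{L:time}
Let $k\in\R$, $v=(u-k)_+$, $I\subset(-1,1)$ and $0<\rho<\sigma\le2$. For every $J$ and every cut-off function $\eta$ for $(\rho,\sigma)$,
\begin{equation}\label{time}
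N_J(\rho)\le c\iint_{(B_\sigma\times I)\cap\{v>0\}}e+c\iint_{B_\sigma\times I}|V|\min\{v,2^J\}\,|\nabla\eta| .
\end{equation}
In particular, $N_J(1)<\infty$.
\end{lemma}

\begin{proof}
Fix $j$ and $h$. We have $v_j=\Theta(u)$, where $\Theta(s)=2^j\beta(2^{-j}(s-k))$. If $\chi_j$ is the characteristic function of $\{2^{j-1}<v<2^j\}$, then
\[
|\Theta'(u)|\le c\chi_j,\qquad|\Theta''(u)|\le c\,2^{-j}\chi_j .
\]
Define $\Psi(x,t)=\eta(x)\Delta_hv_j(x,t)$ for $t\in I^h$, and $\Psi=0$ for other $t$. The function
\[
\psi(x,\tau)=\int_\tau^{\tau+h}\Psi(x,t)\,dt
\]
is admissible, and
\[
-\iint v_j\,\partial_\tau\psi=\iint\Psi\,\Delta_hv_j .
\]
Hence, by \eqref{chain},
\begin{equation}\label{incr}
\iint_{B_\sigma\times I^h}\eta\,|\Delta_hv_j|^2=-\int_{I^h}\int_{t-h}^t\int_{B_\sigma}K(x,\tau,t)\,dx\,d\tau\,dt,
\end{equation}
where
\[
K=\big(\Theta'(u)V\big)(x,\tau)\cdot\nabla\Psi(x,t)+\big(\Theta''(u)\,V\cdot\nabla u\big)(x,\tau)\,\Psi(x,t).
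\]
Now $|\Psi|\le2^j$ and
\[
\nabla\Psi=\eta\,\Delta_h\big(\Theta'(u)\nabla u\big)+(\Delta_hv_j)\nabla\eta .
\]
Therefore \eqref{e2} implies that
\[
|K|\le c\Big((\chi_je)(x,\tau)+(\chi_je)(x,t)+(\chi_je)(x,t-h)\Big)+c\,2^j(\chi_j|V|)(x,\tau)\,|\nabla\eta(x)| .
\]
Each term on the right depends on just one time variable, which ranges in $I$. The other integration in time in \eqref{incr} produces a factor at most $h$. Thus
\[
\frac1h\iint_{B_\rho\times I^h}|\Delta_hv_j|^2\le c\iint_{B_\sigma\times I}\chi_j\big(e+2^j|V||\nabla\eta|\big).
\]
Take the supremum in $h$ and sum over $j\le J$. Since $\sum_j\chi_j\le\chi_{\{v>0\}}$ and $\sum_{j\le J}2^j\chi_j\le2\min\{v,2^J\}$, we obtain \eqref{time}. The last assertion follows with $\rho=1$ and $\sigma=2$.
\end{proof}

We shall also need two standard iteration lemmas, taken from \cite[Lemmas 6.1 and 7.1]{Giu}.

\begin{lemma}\label{L:iter}
{\rm(i)} Let $N:[\rho,\sigma]\to[0,\infty)$ be bounded, and let $b\ge0$, $\gamma>0$. Suppose that $N(r)\le\frac12N(s)+b(s-r)^{-\gamma}$ whenever $\rho\le r<s\le\sigma$. Then $N(r)\le c(\gamma)\,b\,(\sigma-r)^{-\gamma}$ for $\rho\le r<\sigma$.

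{\rm(ii)} Let $C,b>1$ and $\varepsilon>0$. If $Z_i\ge0$, $Z_{i+1}\le Cb^iZ_i^{1+\varepsilon}$ for $i\ge0$, and $Z_0\le C^{-1/\varepsilon}b^{-1/\varepsilon^2}$, then $Z_i\to0$.
\end{lemma}

\section{Proof of Theorem \ref{T1}}\label{sec:proof}

The upper bound in \eqref{growth} survives an increase of $q$, after doubling $L$. We may thus assume that $q=p_{n-1}$, that is,
\begin{equation}\label{crit}
\frac{(n-1)(q-p)}{p}=2 .
\end{equation}
Set
\begin{equation}\label{alpha}
\alpha=\frac1q\Big(1+\frac p{n-1}\Big)=\frac1q+\frac1{n+1}.
\end{equation}
Since $q>\frac{n+1}{n-1}$, we have $\frac1q<\alpha<1$.

The following lemma is the parabolic counterpart of \cite[Lemma 5.1]{CiSch}. It makes no use of the equation.

\begin{lemma}\label{L:optim}
Let $\frac12\le\rho<\sigma\le1$, $1\le|I|\le2$ and $J\in\mathbb N$. Let $v\in L^p(I;W^{1,p}(B_\sigma))$ be nonnegative, and assume that
\[
Y=\iint_{B_\sigma\times I}\big(|\nabla v|^p+v^p+v^2\big)+N_J(\sigma)<\infty .
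\]
Let $A$ be the measure of $\{v>0\}$ in $B_\sigma\times I$. Then there is a cut-off function $\eta$ for $(\rho,\sigma)$ such that
\begin{equation}\label{optim}
\big\|\min\{v,2^J\}\,\nabla\eta\big\|_{L^q(B_\sigma\times I)}\le\frac{c}{(\sigma-\rho)^2}\big(A^{\frac1q}+Y^\alpha\big).
\end{equation}
The constant $c$ is independent of $J$.
\end{lemma}

\begin{proof}
We may assume that $A>0$. Put $\delta=\sigma-\rho$ and $\omega=1+\frac{n-1}p$. For a.e.\ $r\in(\rho,\sigma)$, the restriction of $v$ to $\Sigma_r$ belongs to $L^p(I;W^{1,p}(\partial B_r))$, and $|\nabla_Sv|\le|\nabla v|$. Only these radii are considered. Let
\[
m_j(r)=\mu_r(\{v>2^j\}),\qquad j=0,\dots,J .
\]
Given a number $\kappa>0$, to be fixed below, attach to the $j$-th layer the scales
\[
\ell_j=\big(\kappa\,2^{-j(q-p)}\big)^{\frac1p},\qquad h_j=\kappa\,2^{-j(q-2)} .
\]
By \eqref{crit},
\begin{equation}\label{vol}
\ell_j^{n-1}h_j=\kappa^\omega\,2^{-jq}.
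\end{equation}
For $j=1,\dots,J$, define
\[
g_j(r)=\int_{\Sigma_r}|\nabla_Sv_j|^p\,d\mu_r+(2^{jp}+2^{2j})\,m_j(r)+\frac1{h_j^2}\int_0^{h_j}\int_{\partial B_r\times I^\tau}|\Delta_\tau v_j|^2\,d\mu_r\,d\tau,
\]
where the last term is omitted if $h_j>1$.

We claim that, for a constant $c_1=c_1(n,p)$,
\begin{equation}\label{impl}
m_{j-1}(r)\le c_0\kappa^\omega2^{-jq}\qquad\Longrightarrow\qquad2^{jq}m_j(r)\le c_1\kappa\,g_j(r).
\end{equation}
If $\ell_j>1$, then $2^{jq}\le\kappa2^{jp}$. If $h_j>1$, then $2^{jq}\le\kappa2^{2j}$. In both cases the conclusion of \eqref{impl} is immediate. Otherwise, apply Lemma \ref{L:cyl} with $w=v_j$, $\lambda=2^j$, $\ell=\ell_j$ and $h=h_j$. Its hypothesis holds by \eqref{vol}, because $\{v_j>0\}\subset\{v>2^{j-1}\}$. Since $\{v>2^j\}\subset\{v_j=2^j\}$, multiplying \eqref{cyl} by $2^{jq}$ proves the claim.

Next, let $g=\sum_{j=1}^Jg_j$. We have
\[
\sum_j|\nabla v_j|^p\le c|\nabla v|^p,\qquad\sum_j(2^{jp}+2^{2j})\chi_{\{v>2^j\}}\le c(v^p+v^2).
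\]
Also, the integral over $(\rho,\sigma)$ of the last term of $g_j$ does not exceed the $j$-th summand of $N_J(\sigma)$. Hence
\[
\int_\rho^\sigma g(r)\,dr\le c_2Y,
\]
with $c_2=c_2(n,p)$ independent of $\kappa$. By Chebyshev's inequality, the set
\[
U=\Big\{r\in(\rho,\sigma):\ g(r)\le\frac{4c_2Y}{\delta},\quad\mu_r(\{v>0\})\le\frac{4A}{\delta}\Big\}
\]
satisfies $|U|\ge\delta/2$, whatever the value of $\kappa$.

We now fix
\[
\kappa=c_3\bigg(\Big(\frac A\delta\Big)^{\frac1\omega}+\Big(\frac Y\delta\Big)^{\frac p{n-1}}\bigg),
\]
with $c_3=c_3(n,p)$ so large that
\begin{equation}\label{kappa}
\frac{4A}\delta\le2^{-q}c_0\kappa^\omega\qquad\text{and}\qquad c_1\kappa\,\frac{4c_2Y}\delta\le2^{-q}c_0\kappa^\omega .
\end{equation}
Let $r\in U$. Then
\begin{equation}\label{ind}
2^{jq}m_j(r)\le2^{-q}c_0\kappa^\omega\qquad\text{for }j=0,\dots,J .
\end{equation}
Indeed, for $j=0$ this follows from the first inequality in \eqref{kappa}. If \eqref{ind} holds for $j-1$, then the hypothesis of \eqref{impl} is met, and the second inequality in \eqref{kappa} gives \eqref{ind} for $j$.

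Consequently, the conclusion of \eqref{impl} is valid for all $j=1,\dots,J$. Summing over $j$, we obtain
\begin{align*}
\int_{\Sigma_r}\min\{v,2^J\}^q\,d\mu_r&\le2^q\Big(\mu_r(\{v>0\})+\sum_{j=1}^J2^{jq}m_j(r)\Big)\\
&\le2^q\Big(\frac{4A}\delta+c_1\kappa\,g(r)\Big)\le2c_0\kappa^\omega\le c\bigg(\frac A\delta+\Big(\frac Y\delta\Big)^{1+\frac p{n-1}}\bigg).
\end{align*}
Finally, as in \cite{CiSch}, let
\[
\eta(x)=\frac{|U\cap(|x|,\infty)|}{|U|}.
\]
This is a cut-off function for $(\rho,\sigma)$, and $|\nabla\eta(x)|\le\frac2\delta\chi_U(|x|)$ a.e. Integration over $r\in U$ gives
\[
\iint_{B_\sigma\times I}\min\{v,2^J\}^q|\nabla\eta|^q\le c\,\delta^{-q}\big(A+\delta^{-\frac p{n-1}}Y^{1+\frac p{n-1}}\big).
\]
Since $\delta\le1$ and $\frac{p}{(n-1)q}=\frac1{n+1}$, inequality \eqref{optim} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $u(x_0+Rx,t_0+Rt)$ solves an equation of the same kind, with growth function $R\,M(x_0+Rx,\xi/R)$ and a different $L$. We may therefore suppose that the domain contains the closure of $B_2\times(-2,2)$. Let $Q_r=B_r\times(-r,r)$. We shall prove that $u$ is bounded in $Q_{1/2}$.

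For $k\ge0$ and $\frac12\le r\le1$, set $\mathcal A_{k,r}=Q_r\cap\{u>k\}$ and
\begin{align*}
E(k,r)&=\iint_{\mathcal A_{k,r}}\big(e+(u-k)^p+(u-k)^2\big),\\
Z(k,r)&=E(k,r)+\operatorname*{ess\,sup}_{|t|<r}\int_{B_r}(u-k)_+^2\,dx .
\end{align*}
Both quantities are non-increasing in $k$ and non-decreasing in $r$. Also, $|\mathcal A_{k,r}|\le E(k,r)$. The letter $\gamma$ denotes positive exponents that depend only on $n$ and $p$.

\step{1}{Choice of the cut-off function}
Let $\frac12\le\rho<\sigma\le1$, and let $k$ be such that $E=E(k,\sigma)\le1$. Put $v=(u-k)_+$, $I=(-\sigma,\sigma)$ and $A=|\mathcal A_{k,\sigma}|$. We claim that for every $J$ there is a cut-off function $\eta$ for $(\rho,\sigma)$ such that
\begin{equation}\label{flux}
\iint_{Q_\sigma}|V|\min\{v,2^J\}|\nabla\eta|\le\frac c{(\sigma-\rho)^\gamma}\Big(E^{\frac1{q'}}A^{\frac1q}+E^{1+\frac1{n+1}}\Big).
\end{equation}

By Lemma \ref{L:time}, $N_J$ is bounded on $[\rho,\sigma]$. Let $\rho\le r<s\le\sigma$, and let $\eta_{r,s}$ be the cut-off function for $(r,s)$ given by Lemma \ref{L:optim}. H\"older's inequality, \eqref{e1} and \eqref{optim} yield
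\begin{equation}\label{flux0}
\iint_{Q_\sigma}|V|\min\{v,2^J\}|\nabla\eta_{r,s}|\le\frac{c\,E^{\frac1{q'}}}{(s-r)^2}\Big(A^{\frac1q}+E^\alpha+N_J(s)^\alpha\Big).
\end{equation}
Insert this estimate in \eqref{time}, and recall that $A\le E\le1$ and $\frac1q<\alpha<1$. With the help of Young's inequality, we get
\begin{align*}
N_J(r)&\le\frac{c\,E}{(s-r)^2}+\frac{c\,E^{\frac1{q'}}}{(s-r)^2}N_J(s)^\alpha\\
&\le\frac12N_J(s)+\frac{c\,E}{(s-r)^{2/(1-\alpha)}} .
\end{align*}
In the last step we have used that $\frac1{q'(1-\alpha)}\ge1$. By Lemma \ref{L:iter}(i),
\[
N_J\Big(\frac{\rho+\sigma}2\Big)\le\frac{c\,E}{(\sigma-\rho)^{2/(1-\alpha)}},
\]
with $c$ independent of $J$. Now use \eqref{flux0} once more, with $r=\rho$ and $s=\frac{\rho+\sigma}2$. Since $\frac1{q'}+\alpha=1+\frac1{n+1}$, the claim follows.

\step{2}{Energy estimate}
Under the assumptions of Step 1, we show that
\begin{equation}\label{cacc}
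\operatorname*{ess\,sup}_{|t|<\rho}\int_{B_\rho}v^2\,dx+\iint_{\mathcal A_{k,\rho}}e\le\frac c{(\sigma-\rho)^\gamma}\bigg(\iint_{Q_\sigma}v^2+E^{\frac1{q'}}A^{\frac1q}+E^{1+\frac1{n+1}}\bigg).
\end{equation}
Let
\[
\Theta(s)=\int_k^s\min\{(\tau-k)_+,2^J\}\,d\tau .
\]
Identity \eqref{chain} holds for this function, with $\Theta''=\chi_{(k,k+2^J)}$. This is seen by approximating $\Theta''$ from below by continuous functions and using dominated convergence. Moreover,
\[
\tfrac12\min\{v,2^J\}^2\le\Theta(u)\le\tfrac12v^2 .
\]
Let $\eta$ be as in \eqref{flux}. Let $\zeta(t)$ be equal to $0$ for $t\le-\sigma$, equal to $1$ for $t\ge-\rho$, and affine in between. In \eqref{chain}, choose for $\psi$ the product of $\eta\zeta$ and a Lipschitz approximation of $\chi_{\{t<t_1\}}$. In the limit we obtain, for a.e.\ $t_1\in(-\rho,\sigma)$,
\begin{align*}
&\int\eta\,\Theta(u(\cdot,t_1))\,dx+\iint_{\{t<t_1,\ 0<v<2^J\}}\eta\,\zeta\,V\cdot\nabla u\\
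&\qquad\le\frac1{\sigma-\rho}\iint_{Q_\sigma}v^2+\iint_{Q_\sigma}|V|\min\{v,2^J\}|\nabla\eta| .
\end{align*}
Use the second inequality in \eqref{e1} on the left and \eqref{flux} on the right. The constant term in \eqref{e1} contributes at most $cA\le cE^{1/q'}A^{1/q}$. It follows that
\[
\operatorname*{ess\,sup}_{|t|<\rho}\int_{B_\rho}\min\{v,2^J\}^2\,dx+\iint_{Q_\rho\cap\{0<v<2^J\}}e
\]
is bounded by the right-hand side of \eqref{cacc}. Letting $J\to\infty$ proves \eqref{cacc}.

\step{3}{One-step improvement}
Let $\frac12\le\rho<\sigma\le1$ and $0\le k<\bar k\le k+1$. Suppose that $Z=Z(k,\sigma)\le1$. We claim that
\begin{equation}\label{onestep}
Z(\bar k,\rho)\le\frac{C}{(\sigma-\rho)^\gamma(\bar k-k)^{p_n}}\,Z^{1+\varepsilon},
\end{equation}
where $C$ and $\varepsilon>0$ are independent of $k,\bar k,\rho,\sigma$.

By Theorem \ref{TA} and \eqref{e1},
\begin{equation}\label{high}
\iint_{Q_\sigma}(u-k)_+^{p_n}\le c\,Z^{1+\frac pn}.
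\end{equation}
On $\mathcal A_{\bar k,\sigma}$ we have $u-k>\bar k-k$. Hence
\begin{equation}\label{low}
\iint_{\mathcal A_{\bar k,\sigma}}(u-\bar k)^\theta\le\frac{c\,Z^{1+\frac pn}}{(\bar k-k)^{p_n}}\qquad\text{for }0\le\theta\le p_n .
\end{equation}
This covers $\theta=0$ and $\theta=p$, and also $\theta=2$ if $p\ge\frac{2n}{n+2}$.

If $p<\frac{2n}{n+2}$, then $p_n<2<m$. Let $\vartheta=\frac{m-2}{m-p_n}$. By H\"older's inequality and \eqref{high},
\begin{equation}\label{sub}
\iint_{Q_\sigma}(u-\bar k)_+^2\le c\,\bigg(\iint_{Q_1}|u|^m\bigg)^{1-\vartheta}Z^{(1+\frac pn)\vartheta}.
\end{equation}
The inequality $(1+\frac pn)\vartheta>1$ is equivalent to the assumption $m>\frac{n(2-p)}p$.

Apply \eqref{cacc} at the level $\bar k$, which is allowed since $E(\bar k,\sigma)\le Z\le1$. Estimate its right-hand side, and the remaining terms of $Z(\bar k,\rho)$, by \eqref{low} and, if necessary, by \eqref{sub}. This gives \eqref{onestep} with $\varepsilon=\min\{\frac1{n+1},\frac p{nq}\}$. If $p<\frac{2n}{n+2}$, this number has to be replaced with its minimum with $(1+\frac pn)\vartheta-1$.

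\step{4}{Iteration and conclusion}
The functions $e$, $|u|^p$ and $u^2$ are integrable on $Q_1$. Thus $E(K,1)\to0$ as $K\to\infty$. By \eqref{cacc}, applied with $\rho=\frac34$ and $\sigma=1$, also $Z(K,\frac34)\to0$. Set
\[
k_i=K+1-2^{-i},\qquad r_i=\tfrac12+2^{-i-2},\qquad Z_i=Z(k_i,r_i).
\]
If $K$ is large, then $Z_i\le Z_0\le1$ for all $i$. By \eqref{onestep}, $Z_{i+1}\le Cb^iZ_i^{1+\varepsilon}$, with $C,b>1$ independent of $K$. After increasing $K$, Lemma \ref{L:iter}(ii) shows that $Z_i\to0$. Since $|\mathcal A_{K+1,1/2}|\le Z_i$, we conclude that $u\le K+1$ a.e.\ in $Q_{1/2}$.

As $M$ is even, $-u$ solves an equation that satisfies the same assumptions. Hence $u$ is bounded from below as well.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

In this section $p>1$, $p\ge\frac{2n}{n+2}$, $q>\max\{p,2\}$, and $D\subset\R^n$ is a bounded open box. Constants may depend on $n,p,q$. We consider integrands of two kinds on a cylinder $D\times I$:
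\begin{itemize}
\item[(a)] $f$ is given by \eqref{model};
\item[(b)] $f=\frac1{2p}|\xi|^p+g(x,t,\xi)$, where $g$ is a Carath\'eodory function which is convex, even and $C^1$ in $\xi$, with $g(x,t,0)=0$ and $D_\xi g$ bounded.
\end{itemize}
Let $X=L^p(I;W^{1,p}_0(D))$ in case (b). In case (a), let $X$ consist of the functions of this space with $\partial_{x_n}v\in L^q(D\times I)$. Write $a=D_\xi f$. The following is a standard result on monotone operators \cite[Chapter 2]{Li}.

\begin{theoremalph}\label{TB}
Let $I=(t_0,t_1)$ and $u_0\in L^2(D)$. There is $u\in X\cap C([t_0,t_1];L^2(D))$ such that $u(t_0)=u_0$ and $\partial_tu=\dv a(x,t,\nabla u)$ in $X'$. For $t\in[t_0,t_1]$,
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_{t_0}^t\int_Da(x,\tau,\nabla u)\cdot\nabla u\,dx\,d\tau=\|u_0\|^2_{L^2}.
\end{equation}
\end{theoremalph}

A Lipschitz function $R$ on $\overline{D\times I}$ will be called a \emph{pulse} if $R<0$ on $\partial D\times I$, and if $\partial_tR=\dv G$ in the sense of distributions for a bounded field $G$ such that $G=a(x,t,\nabla R)$ a.e.\ in $\{R>0\}$.

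\begin{lemma}\label{L:pulse}
Let $\Omega\subset D$ be open. Let $0<t_1<t_2<\dots$ converge to $t_\infty<T$, and set $I_k=(t_k,t_{k+1})$. Suppose that $f$ is of kind {\rm(a)} or {\rm(b)} on each $I_k$, on $(0,t_1)$ and on $(t_\infty,T)$. Let $R_k$ be a pulse on $D\times I_k$ such that $R_k(\cdot,t_k)\le0$ in $\Omega$, and assume that
\[
S=\sum_k\|R_k(\cdot,t_k)_+\|_{L^2(D)}<\infty .
\]
Then the equation $\partial_tu=\dv a(x,t,\nabla u)$ has a weak solution $u\in L^\infty(0,T;L^2(\Omega))$ in $\Omega_T$ such that $u\ge R_k$ in $\Omega\times I_k$ for every $k$.
\end{lemma}

\begin{proof}
Set $u=0$ for $t<t_1$. On $D\times I_k$, let $u$ be the solution from Theorem \ref{TB} with initial datum
\[
u(t_k^+)=u(t_k^-)+R_k(\cdot,t_k)_+ .
\]
By \eqref{energy}, $\|u(t)\|_{L^2}\le S$ for $t<t_\infty$. The jumps of $\|u(t)\|_{L^2}^2$ add up to at most $2S^2$. Hence the integral of $a\cdot\nabla u$ over $D\times(0,t_\infty)$ is at most $S^2$. On $(t_\infty,T)$, let $u$ be the solution whose initial datum is the weak limit in $L^2(D)$ of a subsequence of $u(t_k^-)$. Then
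\[
f(x,t,\nabla u)+\widetilde f(x,t,a)=a\cdot\nabla u\in L^1(D\times(0,T)),
\]
and in particular $\nabla u\in L^p(D\times(0,T))$.

Let $\varphi$ be admissible in $\Omega_T$, with $M=f$. Its restriction to $D\times I_k$ belongs to $X$, and
\[
\iint_{\Omega\times I_k}(-u\,\partial_t\varphi+a\cdot\nabla\varphi)=\int_\Omega u(t_k^+)\varphi(t_k)\,dx-\int_\Omega u(t_{k+1}^-)\varphi(t_{k+1})\,dx .
\]
Since $u(t_k^+)=u(t_k^-)$ in $\Omega$, the sum over $k$ telescopes. As $\varphi(t_k)\to\varphi(t_\infty)$ uniformly, its limit cancels the contribution of $(t_\infty,T)$. Thus \eqref{weak} holds.

It remains to compare $u$ with $R_k$. We test as usual, by means of Steklov averages. Testing with the negative part of $u$ shows, by induction on $k$, that $u\ge0$ on $D\times I_k$. The function $(R_k-u)_+$ belongs to $X$, vanishes at $t=t_k$, and vanishes outside $\{R_k>0\}$. Testing the difference of the two equations with it gives
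\[
\frac12\frac d{dt}\int_D(R_k-u)_+^2\,dx=-\int_{\{R_k>u\}}\big(a(x,t,\nabla R_k)-a(x,t,\nabla u)\big)\cdot\nabla(R_k-u)\,dx\le0 .
\]
Hence $u\ge R_k$.
\end{proof}

In both proofs below we take
\[
H_k=2^{k+k_0},\qquad\tau_k=H_k^{2-q},\qquad\rho_k=H_k^{\frac{p-q}p},\qquad t_1=1,\qquad t_{k+1}=t_k+\tau_k,
\]
with $k_0$ large. Under the assumptions of either theorem we have $q>2$. So $t_k$ converges to some $t_\infty$, and we set $T=t_\infty+1$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let
\[
\Gamma(s,t)=t^{-\nu}\Big(1-\Big(\frac{|s|}{s_0t^\nu}\Big)^{q'}\Big)_+^{\frac{q-1}{q-2}},\qquad\nu=\frac1{2(q-1)},\qquad s_0^{-q'}=\frac{q-2}q\,\nu^{\frac1{q-1}} .
\]
This is the Barenblatt solution of $\partial_t\Gamma=\partial_s(|\partial_s\Gamma|^{q-2}\partial_s\Gamma)$. For $1\le t\le2$ it is Lipschitz and bounded by $1$. For each $\varepsilon>0$, the function
\[
R(x,t)=\Gamma(x_n,t)-\varepsilon|x'|^{p'}-(n-1)(\varepsilon p')^{p-1}t
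\]
solves $\partial_tR=\dv D_\xi f(\nabla R)$ in $\R^n\times(1,2)$, with $f$ as in \eqref{model}.

Fix $s_1$ with $s_0<s_1<s_0(\frac32)^\nu$. Then $\Gamma(s_1,\frac32)>0$, and we choose $\varepsilon$ so small that $R(0,s_1,\frac32)>0$. Observe that $R$ can be positive only where $|x'|<\varepsilon^{-1/p'}$ and $|x_n|<s_0t^\nu<2s_0$. Let
\[
D=(-1,1)^{n-1}\times(-2s_0,2s_0),\qquad\Omega=D\cap\{x_n>s_0\},
\]
and
\[
R_k(x,t)=H_k\,R\Big(\frac{x'}{\rho_k},\,x_n,\,1+\frac{t-t_k}{\tau_k}\Big).
\]
Since $H_k/\tau_k=H_k^{p-1}\rho_k^{-p}=H_k^{q-1}$, the function $R_k$ solves the same equation as $R$. If $k_0$ is large, it is a pulse on $D\times I_k$. It is negative in $\Omega$ at $t=t_k$, and
\[
\|R_k(\cdot,t_k)_+\|_{L^2}^2\le cH_k^2\rho_k^{n-1}=cH_k^{2-\frac{(n-1)(q-p)}p}.
\]
The exponent is negative because $q>p\frac{n+1}{n-1}$. Thus Lemma \ref{L:pulse} applies. We have $R_k(0,s_1,t_k+\frac{\tau_k}2)\to\infty$, and each $R_k$ is continuous. Therefore $u$ is essentially unbounded in every neighborhood of the point $(0,s_1,t_\infty)\in\Omega_T$.
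\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $D=(-2,2)^n$ and $\Omega=(-\frac12,\frac12)^n$, and let $e_1,e_2$ be the first two coordinate vectors. Fix $k$, and write $H=H_k$ and $\tau=\tau_k$. For $t\in I_k$, set
\[
z=x-\Big(\frac{2(t-t_k)}{\tau}-1\Big)e_1,\qquad R=R_k=2H-H^{q-1}(t-t_k)-\Lambda|z|^{p'},
\]
where $\Lambda$ is defined by $n(p'\Lambda)^{p-1}=H^{q-1}$. Then
\begin{equation}\label{blob}
|\nabla R|^{p-2}\nabla R=-\frac{H^{q-1}}n\,z,\qquad\partial_tR=-H^{q-1}-\frac2\tau\,\partial_1R .
\end{equation}
The field
\[
P=\frac2\tau\,z_2\,(\partial_2R\;e_1-\partial_1R\;e_2)
\]
is orthogonal to $\nabla R$, and $\dv P=-\frac2\tau\partial_1R$ in the sense of distributions. Therefore
\[
\partial_tR=\dv G,\qquad\text{where }G=|\nabla R|^{p-2}\nabla R+P .
\]

On $\{R>0\}$ we have $\Lambda|z|^{p'}<2H$. This implies that $|z|\le c\rho_k$ and $|z||\nabla R|\le2p'H$. By \eqref{blob}, also $|z||\nabla R|=nH^{1-q}|\nabla R|^p$. Since $|P|\le2H^{q-2}|z||\nabla R|$, we obtain the two bounds $|P|\le cH^{q-1}$ and $|P|\le cH^{-1}|\nabla R|^p$. Together they give
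\begin{equation}\label{P}
|P|^{q'}=|P|\,|P|^{\frac1{q-1}}\le c\,|\nabla R|^p\qquad\text{on }\{R>0\},
\end{equation}
with $c$ independent of $k$.

We now choose $f$ so that $G=D_\xi f(x,t,\nabla R)$ on $\{R>0\}$. Set
\[
W=\tfrac12|\nabla R|^{p-2}\nabla R+P,\qquad d=W\cdot\nabla R=\tfrac12|\nabla R|^p .
\]
Let $\Phi(s)=|s|^q/q$ for $|s|\le1$, and $\Phi(s)=|s|-1/q'$ for $|s|>1$. Define
\[
g(x,t,\xi)=d\,\Phi\Big(\frac{W\cdot\xi}d\Big)\qquad\text{if }t\in I_k,\ R_k(x,t)>0,\ z\ne0,
\]
and $g=0$ at all other points of $D\times(0,T)$. Let $f=\frac1{2p}|\xi|^p+g$.

Since $|D_\xi g|\le|W|$, the integrand $f$ is of kind (b) on each $I_k$. Since $\Phi'(1)=1$, we have $D_\xi g(x,t,\nabla R)=W$. Hence $D_\xi f(x,t,\nabla R)=G$ a.e.\ on $\{R>0\}$, as required.

To verify \eqref{ftime}, note that $(p-1)q'\le p$. By \eqref{P}, it follows that $|W|^{q'}\le c(d+1)$. If $d\ge1$, then $g\le d^{1-q}|W|^q|\xi|^q\le c|\xi|^q$. If $d<1$, then $g\le|W||\xi|\le c|\xi|$. So \eqref{ftime} holds with $L$ independent of $k$.

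If $k_0$ is large, then $\{R_k>0\}\subset\{|z|<\frac14\}$. Thus $R_k$ is a pulse on $D\times I_k$, and it is nonpositive in $\Omega$ at $t=t_k$. Moreover,
\[
\|R_k(\cdot,t_k)_+\|^2_{L^2}\le cH_k^2\rho_k^n=cH_k^{2-\frac{n(q-p)}p},
\]
and the exponent is negative because $q>p\frac{n+2}n$. Lemma \ref{L:pulse} provides a weak solution $u\ge R_k$. Since $R_k(0,t_k+\frac{\tau_k}2)=\frac32H_k$, this solution is essentially unbounded in every neighborhood of $(0,t_\infty)$.
\end{proof}

\end{document}
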